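\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Dehn filling preserves biautomaticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a deep Dehn filling of a biautomatic group along hyperbolically embedded subgroups is biautomatic whenever the filled subgroups are. No relative hyperbolicity is assumed, and the given biautomatic structure is arbitrary. In particular, killing a suitable power of a generalized loxodromic element preserves biautomaticity. We deduce that any two acylindrically hyperbolic biautomatic groups have a common infinite biautomatic quotient, and that each of them has an infinite biautomatic quotient with property (T).
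\end{abstract}

\section{Introduction}

A recurring problem in geometric group theory is to decide which properties of a group survive when long relators with small overlaps are added. Relative hyperbolicity survives deep Dehn filling \cite{GM08,Osi07}, and there are corresponding theorems for acylindrical hyperbolicity \cite{DGO17,Hul16} and for hierarchical hyperbolicity \cite{BHS17,ABMNR25}. This paper solves the problem for biautomaticity.

The closest earlier results concern relatively hyperbolic groups. Rebbechi \cite{Reb01} proved that a group hyperbolic relative to subgroups with prefix-closed biautomatic structures is biautomatic, and Antol\'{\i}n and Ciobanu \cite{AC16} proved a geodesic version. These theorems apply to a filling when the quotient is relatively hyperbolic with peripheral subgroups of that kind. Many biautomatic groups, such as one-ended right-angled Artin groups that are not direct products, have plenty of fillings but are not relatively hyperbolic. The results on hierarchical hyperbolicity do not decide the question for them, since a hierarchically hyperbolic group need not be biautomatic \cite{HV24}. To the best of our knowledge the general problem was open even for a single relator which is a high power.

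Some terminology is needed for the statement. Let $G$ be a finitely generated group with a word metric. A subgroup $H$ is \emph{Morse} if every quasi-geodesic with ends in $H$ stays within a distance of $H$ that is bounded in terms of the quasi-geodesic constants. A collection $H_1,\ldots,H_m$ is \emph{almost malnormal} if $gH_ig^{-1}\cap H_j$ is finite unless $i=j$ and $g\in H_i$. A finite hyperbolically embedded collection is almost malnormal \cite[Prop.~4.33]{DGO17} and consists of Morse subgroups \cite{Sis16}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G$ be a biautomatic group and let $H_1,\ldots,H_m$ be an almost malnormal collection of Morse subgroups. There is a number $D$ with the following property. Suppose that $N_i\lhd H_i$ contains no non-trivial element of length less than $D$ and that $H_i/N_i$ is biautomatic, for $1\leq i\leq m$. Then
\[
\overline G=G/\ncl{N_1,\ldots,N_m}
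\]
is biautomatic, and each $H_i/N_i$ embeds in $\overline G$.
\end{theorem}

For hyperbolically embedded collections the assumption on $H_i/N_i$ is also necessary. Indeed, in a deep filling these groups are hyperbolically embedded in $\overline G$ \cite[Thm.~7.19]{DGO17}, hence Morse, and a Morse subgroup of a biautomatic group is rational and therefore biautomatic \cite{GS91}.

An element is \emph{generalized loxodromic} if it is loxodromic for some acylindrical action on a hyperbolic space \cite{Osi16}.

\begin{corollary}\label{cor:main}
Let $G$ be an acylindrically hyperbolic biautomatic group.
\begin{enumerate}[(a)]
\item For each generalized loxodromic $g\in G$ there is $\ell\geq1$ such that $G/\ncl{g^{\ell n}}$ is biautomatic for all $n\geq1$.
\item Every biautomatic group embeds in a biautomatic quotient of $G$.
\item If $G'$ is another acylindrically hyperbolic biautomatic group, then $G$ and $G'$ have a common biautomatic quotient which contains a non-abelian free group.
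\item $G$ has an infinite biautomatic quotient with property (T).
\end{enumerate}
\end{corollary}

The corollary applies to the acylindrically hyperbolic groups among cocompactly cubulated groups \cite{NR98} and Coxeter groups \cite{OP22}. With the biautomatic structure in Hamenst\"adt's preprint \cite{Ham09}, part (a) covers mapping class groups modulo suitable powers of a pseudo-Anosov element. Parts (c) and (d) are the biautomatic counterparts of theorems in \cite{Hul16,ABMNR25}.

There are two obstacles. The first is that the Cayley graph of $G$ has no evident contraction property: even a pseudo-Anosov axis need not be strongly contracting in a word metric \cite{RV21}. We show that Morse subgroups are nevertheless contracting for the paths of a biautomatic structure. The second is synchronization. A path can go around a relator in several ways whose lengths differ slightly, and the differences add up. We deal with this by building a regular language in which paths can be spliced, and keeping only its shortest words. Both steps use left multiplication, which leaves the following unanswered.

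\begin{question}
Does Theorem \ref{thm:main} hold with ``automatic'' in place of ``biautomatic''?
\end{question}

Section \ref{sec:prelim} fixes notation and quotes a shortening theorem of Clay and Mangahas. Section \ref{sec:shortest} gives a criterion for the shortest words of a language to form a biautomatic structure. In Section \ref{sec:examples} we derive Corollary \ref{cor:main} from the main theorem. Section \ref{sec:geometry} develops the geometry of Morse cosets, and Section \ref{sec:proof} contains the proof of the main theorem.

\section{Preliminaries}\label{sec:prelim}

Let $G$ have a finite symmetric generating set $A$, with word metric $d$, and put $|g|=d(1,g)$. A path $p$ in the Cayley graph has length $|p|$, vertices $p(0),\ldots,p(|p|)$ and ends $p_-$, $p_+$. We set $p(t)=p_+$ for $t>|p|$, and we write $p[s,t]$ for the subpath between times $s$ and $t$. If $L$ is a language, an \emph{$L$-path} is a path, starting at any vertex, whose label is in $L$.

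Two paths $p,q$ are \emph{$k$-close} if their lengths differ by at most $k$ and $d(p(t),q(t))\leq k$ for all $t$. We use the same term for finite sequences of vertices. If $p,q$ are $k$-close and $q,q'$ are $k'$-close, then $p,q'$ are $(k+k')$-close.

\begin{definition}
A \emph{biautomatic structure} for $G$ is a regular language $L$ mapping onto $G$, for which there is $k$ such that any two $L$-paths $p,q$ with $d(p_-,q_-)\leq1$ and $d(p_+,q_+)\leq1$ are $k$-close.
\end{definition}

A group is biautomatic if and only if it has such a structure. This does not depend on the generating set, and $L$ can be chosen to map bijectively onto $G$; see \cite[\S2.5]{Eps92} and \cite{Amr21}. Given $L$, let $\F$ be the regular language of all subwords of words of $L$. It contains the empty word, and every subpath of an $\F$-path is an $\F$-path.

\begin{lemma}\label{lem:factors}
There is an integer $\lambda\geq1$ with the following property. If $s\geq1$ and $p,q$ are $\F$-paths with $d(p_-,q_-)\leq s$ and $d(p_+,q_+)\leq s$, then $p,q$ are $\lambda s$-close, and so are their reverses. In particular
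\[
|p|\leq\lambda\max\{1,d(p_-,p_+)\}.
\]
\end{lemma}
\begin{proof}
Let $n$ be the number of states of an automaton for $L$. An $\F$-path extends to an $L$-path by adding at most $n$ edges at each end, and it is $2n$-close to the extension. By moving the ends one step at a time we see that the extensions of $p$ and $q$ are $k(s+2n)$-close. Reversing two paths at most doubles the closeness constant. For the last assertion take $q$ of length zero.
\end{proof}

Let $H_1,\ldots,H_m$ be as in the main theorem and let $\Y=\bigsqcup_i G/H_i$. We view each $Y\in\Y$ as a subset of $G$ and write $Y^{+\rho}$ for its closed $\rho$-neighborhood.

\begin{lemma}\label{lem:cosets}
For every $\rho$ there is $\rho'$ such that, for all distinct $Y,Z\in\Y$:
\begin{enumerate}
\item an $\F$-path with both ends in $Y^{+\rho}$ lies in $Y^{+\rho'}$;
\item $\diam(Y^{+\rho}\cap Z^{+\rho})\leq\rho'$.
\end{enumerate}
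\end{lemma}
\begin{proof}
By Lemma \ref{lem:factors} the $\F$-paths are uniform quasi-geodesics, so the first part follows from the Morse property. For the second, translate so that the intersection contains $1$. This leaves finitely many pairs $Y=gH_i$, $Z=g'H_j$. For each pair the intersection lies in a bounded neighborhood of $gH_ig^{-1}\cap g'H_jg'^{-1}$ \cite[Prop.~9.4]{Hru10}, which is a finite group.
\end{proof}

The next result plays the role of Greendlinger's lemma. Its hypotheses are the projection axioms of \cite{BBF15}.

\begin{theorem}[Clay--Mangahas {\cite[Prop.~3.2]{CM22}}]\label{thm:CM}
Let $G$ act on a set $V$, and let $d_v\colon(V\setminus\{v\})^2\to[0,\infty)$, $v\in V$, be a $G$-invariant family of symmetric functions satisfying the triangle inequality. Assume that, for some $\xi$, we have $\min\{d_v(x,w),d_w(x,v)\}\leq\xi$ for distinct $x,v,w$, and that $\{v: d_v(x,y)>\xi\}$ is finite for all $x,y$. Then there is $D_0$ such that the following holds for all $D\geq D_0$.

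Let $R_v\leq \mathrm{Stab}(v)$ be subgroups with $R_{gv}=gR_vg^{-1}$ and with $d_v(x,hx)\geq D$ for all $x\neq v$ and $1\neq h\in R_v$. Let $N$ be the group they generate. Then there is a map $\chi$ from $N$ to a well-ordered set with this property: if $n\in N$, $x\in V$ and $nx\neq x$, there are $v\in V$ and $h\in R_v$ such that $\chi(hn)<\chi(n)$ and either $v\in\{x,nx\}$ or $d_v(x,nx)>D/10$.
\end{theorem}

\section{Biautomaticity and Shortest Words}\label{sec:shortest}

A familiar way to obtain an automatic structure is to take the minimal words for some order, and to prove that minimal words fellow-travel and that every other word fellow-travels a smaller one. See \cite{NS95,Pei96}, and \cite[\S3]{Wei09} for this two-part formulation. We apply the method inside a prescribed regular language and obtain both parts from one splicing property.

In this section $Q$ is a group, $\Sigma$ is a finite alphabet whose letters represent elements of $Q$, and $A\subseteq\Sigma$ is a symmetric generating set. Paths lie in the Cayley graph over $\Sigma$. Fix a regular language $\K\subseteq\Sigma^*$ mapping onto $Q$. Let $\K_{\min}$ be the set of words of $\K$ which are shortest among the words of $\K$ with the same value.

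\begin{definition}\label{def:inter}
Two $\K$-paths $\gamma,\gamma'$ are \emph{$C$-interchangeable} if there are times
\[
0=s_0\leq\cdots\leq s_{k+1}=|\gamma|,\qquad 0=t_0\leq\cdots\leq t_{k+1}=|\gamma'|
\]
such that:
\begin{enumerate}
\item[(I1)] For $0\leq j\leq k$, the paths $\gamma[s_j,s_{j+1}]$ and $\gamma'[t_j,t_{j+1}]$ are $C$-close.
\item[(I2)] For $1\leq j\leq k$, some $\K$-path from $\gamma_-$ to $\gamma'_+$ is $C$-close to the sequence
\[
\gamma(0),\ldots,\gamma(s_j),\gamma'(t_j+1),\ldots,\gamma'(|\gamma'|),
\]
and the same holds with the roles of $\gamma$ and $\gamma'$ exchanged.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:shortest}
Let $\K_0$ be a regular language with $\K_{\min}\subseteq\K_0\subseteq\K$. Suppose there is $C$ such that any two $\K_0$-paths $\gamma,\gamma'$ with $\gamma'_-=\gamma_-a$ and $\gamma'_+=\gamma_+b$, where $a,b\in A\cup\{1\}$, are $C$-interchangeable. Then $\K_{\min}$ is a biautomatic structure for $Q$.
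\end{theorem}
\begin{proof}
For such a pair of paths put $\eps_j=s_j-t_j$. Then $\eps_0=0$, and $|\eps_{j+1}-\eps_j|\leq C$ by (I1). Condition (I1) also gives:
\begin{itemize}
\item[($*$)] If $|\eps_i|\leq E$ for all $i\leq j$, then $\gamma[0,s_j]$ and $\gamma'[0,t_j]$ are $(C+E)$-close.
\end{itemize}
The two paths supplied by (I2) have lengths at most $|\gamma'|+\eps_j+C$ and $|\gamma|-\eps_j+C$, respectively.

\emph{Fellow-travelling.} Let both paths be labelled by words of $\K_{\min}$. Since $A$ generates $Q$ and the two ends can be moved separately, it suffices to treat the cases $a=1$ and $b=1$. If $a=1$, the two paths of (I2) have the same ends as $\gamma'$ and $\gamma$, respectively. Minimality gives $|\eps_j|\leq C$ for $1\leq j\leq k$. If $b=1$, they have the same ends as $\gamma$ and $\gamma'$, respectively, and minimality gives $|\eps_j-\eps_{k+1}|\leq C$. Recall that $|\eps_1|\leq C$. In both cases $|\eps_j|\leq3C$ for all $j$, so the paths are $4C$-close by ($*$).

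\emph{Regularity.} Let $\gamma$ be labelled by a word of $\K_0\setminus\K_{\min}$. We claim that it is $4C$-close to a shorter $\K$-path with the same ends. Take a $\K_{\min}$-path $\gamma'$ with these ends. Its minimality gives $\eps_j\geq-C$ for $j\leq k$. If also $\eps_j\leq C$ for all $j\leq k$, then $\gamma'$ proves the claim, by ($*$). Otherwise let $j$ be least with $\eps_j>C$, so that $\eps_j\leq2C$. The sequence which follows $\gamma'$ until time $t_j$ and then follows $\gamma$ after time $s_j$ is $3C$-close to $\gamma$. The corresponding path from (I2) is therefore $4C$-close to $\gamma$, and its length is at most $|\gamma|-\eps_j+C<|\gamma|$. This proves the claim.

The padded pairs $(w,w')\in\K\times\K$ such that $|w'|<|w|$ and the two words label $4C$-close paths with the same ends form a regular language, by the usual word-difference automaton. Its projection to the first coordinate is regular. By the claim, $\K_{\min}$ is the complement of this projection in $\K_0$.
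\end{proof}

\section{Examples of Biautomatic Quotients}\label{sec:examples}

Here we assume Theorem \ref{thm:main} and prove Corollary \ref{cor:main}. The following standard facts are used.
\begin{enumerate}[(i)]
\item Biautomaticity passes to free products and to quotients by finite normal subgroups.
\item A free factor of a finitely generated group is Morse and malnormal. Being Morse is transitive \cite[\S4]{Tra19}, and so is being almost malnormal.
\item An acylindrically hyperbolic group $G$ has a finite normal subgroup $R$ such that, for every $n$, some subgroup $F_n\times R$ with $F_n$ free of rank $n$ is hyperbolically embedded \cite[Thm.~2.24]{DGO17}, \cite{Osi16}. So, after dividing by $R$, we may assume that $G$ has Morse almost malnormal free subgroups of every finite rank.
\item Given finitely many non-trivial elements of a free group $F(u,v,z_1,\ldots,z_k)$, some retraction onto $F(u,v)$ kills none of them \cite{Bau62}.
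\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) The element $g$ lies in a virtually cyclic hyperbolically embedded subgroup $H$ \cite[Thm.~1.4]{Osi16}. Choose $\ell$ so that $\langle g^\ell\rangle$ is normal in $H$ and has no non-trivial element of length less than $D$. Then $\langle g^{\ell n}\rangle$ has the same two properties, and $H/\langle g^{\ell n}\rangle$ is finite.

(b) Let $S$ be biautomatic and generated by $s_1,\ldots,s_k$. Take $H=F(u,v,z_1,\ldots,z_k)\leq G$ as in (iii), and a retraction $\varphi$ as in (iv) which kills no non-trivial element of length less than $D$. Define $H\to S*F(u,v)$ by fixing $u,v$ and sending $z_i$ to $s_i\varphi(z_i)$. This map is onto and its kernel lies in $\ker\varphi$. By the main theorem the corresponding filling is biautomatic and contains $S$.

(c) Call the two groups $G_1,G_2$ and reduce them as in (iii). Choose distinct non-trivial generators $y_1,\ldots,y_k$ of $G_1$ and $x_1,\ldots,x_k$ of $G_2$. Choose Morse almost malnormal free subgroups
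\[
E_1=F(u,v,w_1,\ldots,w_k)\leq G_1,\qquad E_2=F(u',v',w'_1,\ldots,w'_k)\leq G_2 .
\]
We may assume that $E_1$ contains no $y_i$ and no $y_i^{-1}y_j$ with $i\neq j$. To arrange this, split a subgroup of large rank given by (iii) into many free factors of rank $k+2$; a non-trivial element lies in at most one of them. In $\Gamma=G_1*G_2$ put
\[
H_1=\langle u,v,x_1w_1,\ldots,x_kw_k\rangle,\qquad H_2=\langle u',v',y_1w'_1,\ldots,y_kw'_k\rangle .
\]

We first check that $J=E_1*G_2$ is Morse and almost malnormal in $\Gamma$. A quasi-geodesic edge path from $1$ to an element of $J$ passes through the prefixes of the free product normal form of that element, and these lie in $J$. Between two consecutive prefixes it stays in one coset of $G_1$ or $G_2$, apart from loops of bounded length. As $E_1$ is Morse in $G_1$, it follows that $J$ is Morse.

The edges of the Bass--Serre tree of $\Gamma$ correspond to the elements of $\Gamma$, and those in $J$ form a subtree $T$. If $g\notin J$, then $T$ and $gT$ share no edge. If they are disjoint, then $J\cap gJg^{-1}$ fixes the segment joining them and is trivial. If they share a vertex, it is a coset of $G_1$, since $T$ contains all edges at each of its $G_2$-vertices. Then $J\cap gJg^{-1}$ fixes this vertex and is conjugate to $E_1\cap hE_1h^{-1}$ for some $h\in G_1\setminus E_1$, so it is finite.

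The automorphism of $J$ which fixes $G_2,u,v$ and sends $w_i$ to $x_iw_i$ takes $E_1$ to $H_1$. So $H_1$ is free on the displayed generators, and it is Morse and almost malnormal in $\Gamma$ by (ii). The same holds for $H_2$.

Consider a non-trivial cyclically reduced word in the basis of $H_1$. Either it lies in $G_1$, or its cyclically reduced form in $G_1*G_2$ has length at least two, with $G_1$-syllables in $E_1$ and $G_2$-syllables of the form $x_i^{\pm1}$ or $x_i^{-1}x_j$, $i\neq j$. The symmetric statement holds for $H_2$. By the choice of $E_1$ and the conjugacy criterion for free products, no non-trivial element of $H_1$ is conjugate into $H_2$. Thus the collection $H_1,H_2$ is almost malnormal.

Apply the main theorem to $\Gamma$ and the kernels of retractions $H_1\to F(u,v)$ and $H_2\to F(u',v')$ chosen by (iv). The quotient is biautomatic and contains $F(u,v)$. In it every $x_i$ lies in the image of $G_1$ and every $y_i$ lies in the image of $G_2$. Hence both groups map onto it.

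(d) Apply (c) with $G'$ an infinite hyperbolic group with property (T), such as a cocompact lattice in $\mathrm{Sp}(2,1)$.
\end{proof}

\section{Projections and Broken Paths}\label{sec:geometry}

Let $G$, $\Y$, $\F$ and $\lambda$ be as in Section \ref{sec:prelim}. The main result of this section says that the cosets are contracting for the system of $\F$-paths, in the spirit of \cite{Sis18}. Morse sets are known to be contracting in CAT(0) spaces \cite{Cas20} and in injective spaces \cite{SZ22}, and there is a similar result for Morse elements of Garside groups \cite{CW21}. As in \cite{Cas20}, our argument goes through recurrence.

\begin{proposition}\label{prop:proj}
There are integers $\theta\geq r\geq1$ and maps $\pi_Y\colon G\to Y$, $Y\in\Y$, with $\pi_{gY}(gx)=g\pi_Y(x)$, such that the following hold. Write $Y^+=Y^{+r}$ and $d_Y(x,y)=d(\pi_Y(x),\pi_Y(y))$.
\begin{enumerate}
\item[(P1)] If an $\F$-path $p$ meets $Y^+$, then its first and last vertices in $Y^+$ are within $\theta$ of $\pi_Y(p_-)$ and $\pi_Y(p_+)$, respectively. If it does not, then $d_Y(p_-,p_+)\leq\theta$.
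\item[(P2)] If $d(x,y)\leq1$, then $d_Y(x,y)\leq\theta$.
\item[(P3)] If $Z\neq Y$ and $z,z'\in Z^+$, then $d_Y(z,z')\leq\theta$.
\item[(P4)] If $Z\neq Y$, $y\in Y^+$, $z\in Z^+$ and $x\in G$, then $\min\{d_Y(x,z),d_Z(x,y)\}\leq\theta$.
\end{enumerate}
\end{proposition}

The proof needs three lemmas. The first is a form of the recurrence property of \cite[Prop.~3.24]{DMS10}, and it defines $r$.

\begin{lemma}\label{lem:rec}
There is an integer $r\geq1$ with the following property. Let $e,e'\in Y$ with $s=d(e,e')\geq6$, and let $\gamma$ be a path from $e$ to $e'$ of length at most $13\lambda^2s$. Then $\gamma$ has a vertex $z\in Y^{+r}$ with $s/3\leq d(e,z)\leq 2s/3$, and hence with $d(e',z)\geq s/3$.
\end{lemma}
\begin{proof}
Put $\Lambda=78\lambda^2+1$. As long as there is a subpath $\sigma$ with $|\sigma|>\Lambda\, d(\sigma_-,\sigma_+)$, replace it by a geodesic. A replacement which inserts $j$ edges shortens the path by more than $(\Lambda-1)j$. So the process stops, and at most $s/6$ edges are inserted in total. The final path is a $(\Lambda,0)$-quasi-geodesic, so it lies in $Y^{+r}$ for an $r$ given by the Morse property. For each integer in $[s/3,2s/3]$ it has a vertex at that distance from $e$. There are more than $s/3-1\geq s/6$ such integers, so one of these vertices belongs to $\gamma$.
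\end{proof}

\begin{lemma}\label{lem:gate}
Suppose two $\F$-paths both meet $Y^+$. If they start at the same vertex, their first vertices in $Y^+$ are within $8r$ of each other. If they end at the same vertex, the same is true of their last vertices in $Y^+$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:factors} also holds for reversed paths, so it is enough to prove the first statement. Truncate the paths $p,q$ at their first vertices $u,u'$ in $Y^+$. Take $e,e'\in Y$ within $r$ of $u,u'$, and suppose that $s=d(e,e')>6r$. Then $d(u,u')\leq2s$, so $p$ and $q$ are $2\lambda s$-close.

Let $t=\max\{0,|p|-4\lambda^2s\}$ and let $\sigma$ be a geodesic from $p(t)$ to $q(t)$. If $t=0$, then $\sigma$ has length zero. If $t>0$, then $d(p(t),u)\geq4\lambda s$, so every vertex of $\sigma$ is at distance at least $2\lambda s-r>s$ from $e$.

Now go from $e$ to $u$ by a geodesic, back along $p$ to $p(t)$, across $\sigma$, along $q$ to $u'$, and by a geodesic to $e'$. The length of this path is at most
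\[
2r+4\lambda^2s+2\lambda s+(4\lambda^2s+2\lambda s)\leq13\lambda^2s .
\]
Each of its vertices in $Y^+$ is within $r<s/3$ of $e$ or $e'$, or is further than $s$ from $e$. This contradicts Lemma \ref{lem:rec}. Hence $s\leq6r$ and $d(u,u')\leq8r$.
\end{proof}

By Lemma \ref{lem:gate} we can choose points $\alpha_Y(x),\omega_Y(x)\in Y$ as follows. The first vertex in $Y^+$ of any $\F$-path starting at $x$, if there is one, is within $9r$ of $\alpha_Y(x)$. The last vertex in $Y^+$ of any $\F$-path ending at $x$, if there is one, is within $9r$ of $\omega_Y(x)$. We make the choices for $x=1$ and translate them, so that they are equivariant.

\begin{lemma}\label{lem:meet}
Put $\theta_0=28r+6(\lambda+r)$. If $d(\alpha_Y(x),\omega_Y(y))>\theta_0$, then every $\F$-path from $x$ to $y$ meets $Y^+$.
\end{lemma}
\begin{proof}
Let $q$ be an $\F$-path which ends at $y$ and is in $Y^+$ at time $0$ only. We show by induction on $j$ that every $\F$-path from $x$ to $q(j)$ meets $Y^+$. This is clear for $j=0$.

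Suppose it holds for $j$, and let $p$ be an $\F$-path from $x$ to $q(j)$. Its first vertex in $Y^+$ is within $9r$ of $\alpha_Y(x)$. By Lemma \ref{lem:gate}, applied to $p$ and $q[0,j]$, its last vertex in $Y^+$ is within $8r$ of $q(0)$, and so within $17r$ of $\omega_Y(y)$. Take $e,e'\in Y$ within $r$ of these two vertices. Then $s=d(e,e')>6(\lambda+r)$.

Any $\F$-path $p'$ from $x$ to $q(j+1)$ is $\lambda$-close to $p$. So it has a subpath whose ends are within $\lambda+r$ of $e$ and $e'$. Adding two geodesics gives a path from $e$ to $e'$ of length at most $s/3+4\lambda s/3$. The vertex of $Y^+$ provided by Lemma \ref{lem:rec} is too far from $e$ and $e'$ to lie on the added geodesics. Hence it lies on $p'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proj}]
If $x\in Y^+$, then $d(\alpha_Y(x),\omega_Y(x))\leq18r$. If $x\notin Y^+$, this distance is at most $\theta_0$, by Lemma \ref{lem:meet} applied to the path of length zero. Put $\pi_Y=\alpha_Y$. Then (P1) holds with the constant $\theta_1=2\theta_0$. Consequently every $\F$-path $p$ satisfies
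\begin{equation}\label{eq:diam}
d_Y(p_-,p_+)\leq\diam(p\cap Y^+)+2\theta_1 ,
\end{equation}
where the empty set has diameter zero. This gives (P2) with constant $\lambda+2\theta_1$. By the two parts of Lemma \ref{lem:cosets}, there is $\Delta$ such that $\diam(p\cap Y^+)\leq\Delta$ whenever both ends of $p$ lie in $Z^+$ and $Z\neq Y$. This gives (P3) with constant $\Delta+2\theta_1$.

For (P4), follow an $\F$-path from $x$ to $Y$ until its first vertex $u$ in $Y^+\cup Z^+$. If $u\in Y^+$, then $d_Z(x,u)\leq2\theta_1$ by \eqref{eq:diam}, and $d_Z(u,y)\leq\Delta+2\theta_1$. The case $u\in Z^+$ is symmetric. So $\theta=\lambda+\Delta+4\theta_1$ works, with $\Delta$ taken to be an integer.
\end{proof}

We next consider paths which are allowed to jump across cosets.

\begin{definition}\label{def:broken}
A \emph{broken path} from $x$ to $y$ is a sequence $P=(p_0,Y_1,p_1,\ldots,Y_k,p_k)$, $k\geq0$, of $\F$-paths $p_j$, called \emph{segments}, and cosets $Y_j\in\Y$, called \emph{marks}. We require that $(p_0)_-=x$, $(p_k)_+=y$ and, with $u_j=(p_{j-1})_+$ and $v_j=(p_j)_-$:
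\begin{enumerate}
\item[(B1)] $p_{j-1}$ is in $Y_j^+$ at its last vertex and at no other time, and $p_j$ is in $Y_j^+$ at its first vertex and at no other time;
\item[(B2)] $Y_j\neq Y_{j+1}$;
\item[(B3)] $d(u_j,v_j)>6\theta$.
\end{enumerate}
The pair $(u_j,v_j)$ is the \emph{jump} across $Y_j$, and $d(u_j,v_j)$ is its \emph{length}.
\end{definition}

The following lemma is the usual local-to-global consequence of an inequality such as (P4); compare \cite{BBF15}.

\begin{lemma}\label{lem:broken}
Let $P$ be a broken path from $x$ to $y$.
\begin{enumerate}
\item The map $\pi_{Y_j}$ sends the vertices of $p_0,\ldots,p_{j-1}$ to within $2\theta$ of $u_j$, and those of $p_j,\ldots,p_k$ to within $2\theta$ of $v_j$. The marks are pairwise distinct.
\item If $Y$ is not a mark, there is $j$ such that $d_Y(z,(p_j)_-)\leq\theta$ for all $z$ on the segments before $p_j$, and $d_Y(z,(p_j)_+)\leq\theta$ for all $z$ on the segments after $p_j$.
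\item If $z,z'$ are ends of segments, then $d_Y(z,z')\leq d_Y(x,y)+8\theta$ for all $Y\in\Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For vertices of $p_{j-1}$ and $p_j$ the assertion holds with $\theta$ in place of $2\theta$, by (P1) and (B1). Let $z$ lie on a segment before $p_{j-1}$. By induction on $j$, the point $\pi_{Y_{j-1}}(z)$ is within $2\theta$ of $u_{j-1}$, while $\pi_{Y_{j-1}}(u_j)$ is within $\theta$ of $v_{j-1}$. So $d_{Y_{j-1}}(z,u_j)>\theta$, and (P4) gives $d_{Y_j}(z,v_{j-1})\leq\theta$. Since $v_{j-1}$ lies on $p_{j-1}$, the assertion for $z$ follows. The later segments are treated symmetrically.

By (P1), the map $\pi_Y$ moves points of $Y^+$ by at most $\theta$. So if $Y_l=Y_j$ with $l<j$, then $u_l$ and $v_l$ are both within $3\theta$ of $u_j$, contrary to (B3).

(2) Fix $e\in Y$. Let $j$ be the largest index with $d(\pi_{Y_j}(e),u_j)>3\theta$, and let $j=0$ if there is none. For $z$ on a segment before $p_j$, part (1) gives $d_{Y_j}(z,e)>\theta$, so $d_Y(z,v_j)\leq\theta$ by (P4). If $j<k$, then $d(\pi_{Y_{j+1}}(e),v_{j+1})>3\theta$ by the choice of $j$ and (B3). In the same way we get $d_Y(z,u_{j+1})\leq\theta$ for $z$ on a segment after $p_j$.

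(3) By (1) and (2), the projection of an end of a segment is within $4\theta$ of $\pi_Y(x)$ or of $\pi_Y(y)$.
\end{proof}

\begin{construction}[Cutting]\label{con:cut}
Suppose $Y$ is not a mark of $P$ and $d_Y(x,y)>10\theta$. The segment $p_j$ of Lemma \ref{lem:broken}(2) has $d_Y((p_j)_-,(p_j)_+)>8\theta$. By (P1) it meets $Y^+$, and its first and last vertices in $Y^+$ are more than $6\theta$ apart. Replacing the subpath between them by a jump across $Y$ gives a broken path from $x$ to $y$ with the additional mark $Y$.
\end{construction}

Only finitely many cosets satisfy $d_Y(x,y)>\theta$, since for each of them $Y^+$ meets a fixed $\F$-path from $x$ to $y$. So we can cut, one coset after another, at any set of unmarked cosets with $d_Y(x,y)>10\theta$.

Let $\widehat P$ be obtained from $P$ in this way, and let $(u,v)$ be its jump across a mark $Y$. The \emph{head of $P$ at $Y$} is the initial part of $P$ which ends at the first vertex $u^*\in Y^+$ of the segment of $P$ containing $u$. The \emph{tail of $P$ at $Y$} is the terminal part of $P$ which starts at the last vertex $v^*\in Y^+$ of the segment of $P$ containing $v$. Neither has $Y$ as a mark. If $Y$ is a mark of $P$, then $u^*=u$ and $v^*=v$. In general
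\begin{equation}\label{eq:head}
d(u,u^*)\leq3\theta,\qquad d(v,v^*)\leq3\theta .
\end{equation}
Indeed, let $z$ be the first vertex of the segment of $P$ containing $u$. Then $\pi_Y(z)$ is within $\theta$ of $u^*$ by (P1), and within $2\theta$ of $u$ by Lemma \ref{lem:broken}(1) for $\widehat P$. The second inequality is symmetric.

\section{Proof of Main Theorem}\label{sec:proof}

We keep the notation of Section \ref{sec:geometry}. To apply Theorem \ref{thm:CM} we take $V=G\sqcup\Y$; points are added to a projection system in a similar way in \cite{ABMNR25}. Put $d_g=0$ for $g\in G$, and
\[
d_Y(U,U')=\diam\bigl(\pi_Y(U)\cup\pi_Y(U')\bigr)\qquad(Y\in\Y,\ U,U'\in V\setminus\{Y\}).
\]
By (P1), (P3) and (P4), the hypotheses of Theorem \ref{thm:CM} hold with $\xi=3\theta$. Let $D_0$ be the constant it provides, and set
\[
K=100\lambda\theta,\qquad D=\max\{D_0,100K\}.
\]
Let $N_1,\ldots,N_m$ be as in the main theorem and let $N$ be their normal closure. For $Y=gH_i$ put $N_Y=gN_ig^{-1}$. A non-trivial element of $N_Y$ commutes with $\pi_Y$ and moves every point of $Y$ by at least $D$.

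\begin{lemma}\label{lem:shorten}
There is a map $\chi$ from $N$ to a well-ordered set such that, for all $x\in G$ and $1\neq n\in N$, there are $Y\in\Y$ and $h\in N_Y$ with $\chi(hn)<\chi(n)$ and $d_Y(x,nx)>10K$. Moreover $H_i\cap N=N_i$ for all $i$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:CM} with $R_Y=N_Y$ and $R_g=\{1\}$. The element $h$ it gives is non-trivial, so $v$ is a coset and is neither $x$ nor $nx$. For the last assertion, suppose $n\in(H_i\cap N)\setminus N_i$ has least $\chi(n)$, and take $x=1$. By (P3) we must have $Y=H_i$. Then $hn$ contradicts the choice of $n$.
\end{proof}

Thus $H_i/N_i$ embeds in $\overline G$. It remains to construct a language to which Theorem \ref{thm:shortest} applies. For $Y\in\Y$ define a pseudometric $\delta_Y\leq d$ on $G$, and a reduced form of $d_Y$, by
\[
\delta_Y(u,v)=\min_{h\in N_Y}d(u,hv),\qquad \bar d_Y(x,y)=\delta_Y(\pi_Y(x),\pi_Y(y)).
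\]
Non-trivial elements of $N_Y$ move points of $Y^+$ by at least $D-2r\geq4K$. Hence
\begin{equation}\label{eq:small}
\delta_Y(u,v)=d(u,v)\quad\text{if } v\in Y^+\text{ and } d(u,v)\leq2K .
\end{equation}
The \emph{size} of a jump $(u,v)$ across $Y$ is $\delta_Y(u,v)$. By Lemma \ref{lem:broken}(1), in a broken path from $x$ to $y$ the length of this jump is within $4\theta$ of $d_Y(x,y)$, and its size is within $4\theta$ of $\bar d_Y(x,y)$.

\begin{definition}[Admissible broken path]
An $\F$-path is \emph{thin} if each subpath with both ends in the same set $Y^+$ has length at most $K$. A broken path is \emph{admissible} if its segments are thin and its jumps have size at least $10\theta$.
\end{definition}

By (P1) and Lemma \ref{lem:factors},
\begin{equation}\label{eq:thin}
\text{an $\F$-path $p$ with $d_Y(p_-,p_+)\leq98\theta$ for all $Y$ is thin.}
\end{equation}
In the other direction, (P1) and Lemma \ref{lem:broken}(2) show that an admissible broken path from $x$ to $y$ satisfies
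\begin{equation}\label{eq:unmarked}
d_Y(x,y)\leq K+4\theta\quad\text{whenever $Y$ is not a mark.}
\end{equation}

We now encode admissible broken paths by words. Let $M_i\subseteq A_i^*$ be a biautomatic structure mapping bijectively onto $H_i/N_i$. Let $\Sigma$ be the disjoint union of $A$, the alphabets $A_i$, a letter $\square$, and brackets $[_{i,a}$ and $]_b$ for $1\leq i\leq m$ and $a,b\in G$ of length at most $r$. In $\overline G$ the letter $\square$ represents $1$, and the brackets represent the images of $a$ and $b$.

A \emph{bare bridge} is a word $[_{i,a}\,\mu\,]_b$ with $\mu\in M_i$. Its \emph{size} is the least value of $|ahb|$, where $h\in H_i$ runs over the preimages of the value of $\mu$. There are finitely many bare bridges of each size. A jump $(u,v)$ across $Y$ is \emph{labelled} by this bare bridge if $Y=uaH_i$ and $v=uahb$ for such an $h$. Every jump has a label, and the jump and its label have the same size.

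A \emph{crossing} of $Y$ is either a labelled jump across $Y$, or an $\F$-path of length at most $K$ with both ends in $Y^+$. Reading its label from the image of its first vertex gives a path in the Cayley graph of $\overline G$ over $\Sigma$, which we call its image.

\begin{lemma}\label{lem:crossing}
There is an integer $c\geq1$ such that, if two crossings of the same coset have first vertices within $10\theta$ and last vertices within $10\theta$, then their images are $c$-close.
\end{lemma}
\begin{proof}
Suppose both are jumps, with middle words $\mu,\mu'\in M_i$. Then $\mu$ and $\mu'$ label paths in $H_i/N_i$ whose first vertices, and also whose last vertices, differ by the image of an element of $H_i$ of length at most $10\theta+2r$. There are finitely many such elements, and $M_i$ is biautomatic, so the paths are uniformly close. If instead one crossing is an $\F$-path, then the ends of each crossing are at most $K+20\theta$ apart. This leaves finitely many possible labels, so both images have bounded length.
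\end{proof}

Put $\beta=2c+K$. A \emph{bridge} is obtained from a bare bridge of size at least $10\theta$ by inserting a power of $\square$ before the closing bracket. If the size is less than $40\theta$ we insert $\square^{4\beta}$ and call the bridge \emph{weak}. Otherwise we insert $\square^\beta$. The bridges form a regular language. From now on we label jumps by bridges. Lemma \ref{lem:crossing} then holds with $c+8\beta$ in place of $c$.

Consider a word $w=f_0g_1f_1\cdots g_kf_k$, where $f_j\in\F$ and $g_j$ is a bridge with brackets $[_{i_j,a_j}$ and $]_{b_j}$. Choose a starting vertex in $G$, and for each $j$ a preimage $h_j\in H_{i_j}$ of the value of the middle word of $g_j$. These choices determine paths $p_j$ labelled $f_j$ and cosets $Y_j$, by the rules
\begin{equation}\label{eq:lift}
v_j=u_ja_jh_jb_j,\qquad Y_j=u_ja_jH_{i_j}=v_jb_j^{-1}H_{i_j}.
\end{equation}
We call $(p_0,Y_1,\ldots,Y_k,p_k)$ a \emph{lift} of $w$. The lift is \emph{tight} if the length of each jump equals its size. Tight lifts always exist. By \eqref{eq:lift}, the position of $Y_j$ relative to each of the two adjacent segments depends only on $w$. So if one lift of $w$ is an admissible broken path, then all of them are.

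\begin{definition}
Let $\K$ be the set of words whose lifts are admissible broken paths, and let $\K_0$ be the set of words in $\K$ with no weak bridge.
\end{definition}

Every admissible broken path is a lift of a word of $\K$. Weak bridges are allowed in $\K$ because splicing two paths may reduce the size of a jump. The extra letters $\square$ keep them out of the shortest words:

\begin{proposition}\label{prop:weak}
If $w\in\K$ contains a weak bridge, then $\K$ contains a shorter word with the same value in $\overline G$. Hence $\K_{\min}\subseteq\K_0$.
\end{proposition}

We postpone the proof to Section \ref{sec:weak} and verify the other hypotheses of Theorem \ref{thm:shortest}.

\begin{lemma}\label{lem:regular}
The languages $\K$ and $\K_0$ are regular.
\end{lemma}
\begin{proof}
For $|a|,|b|\leq r$ let $\F(i,a,b)$ be the set of words of $\F$ whose value in $G$ lies in $aH_ib$. Let $g$ be the value of a prefix of such a word. By Lemma \ref{lem:cosets}(1), the right coset $H_ia^{-1}g$ belongs to a fixed finite set. An automaton can keep track of this coset, so $\F(i,a,b)$ is regular.

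Thinness says that no $f_j$ has a subword of length greater than $K$ in one of these finitely many languages. Condition (B1) says that, for all $|a|\leq r$, no non-empty suffix of $f_{j-1}$ lies in $\F(i_j,a,a_j^{-1})$ and no non-empty prefix of $f_j$ lies in $\F(i_j,b_j^{-1},a)$. Condition (B2) follows from (B1) if $f_j$ is non-empty, and otherwise depends only on two adjacent brackets. Condition (B3) and the bound on sizes hold by the definition of a bridge. All these conditions are regular. Finally, there are only finitely many weak bridges.
\end{proof}

\begin{lemma}\label{lem:onto}
The language $\K$ maps onto $\overline G$.
\end{lemma}
\begin{proof}
The empty word is in $\K$. So it suffices to show that if $w\in\K$ and $a\in A$, then some word of $\K$ has the same value as $wa$. Take a tight lift of $w$ from $x$ to $y$. We have $\bar d_Y(x,y)\geq d_Y(x,y)-8\theta$ for every $Y$. For marks this follows from tightness, and for other cosets from \eqref{eq:unmarked} and \eqref{eq:small}. By (P2),
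\[
\bar d_Y(x,ya)\geq d_Y(x,ya)-10\theta\quad\text{for all }Y .
\]
Take an $\F$-path from $x$ to $ya$ and cut it at all $Y$ with $d_Y(x,ya)>60\theta$. Each jump of the resulting broken path has size greater than $46\theta$. Let $p$ be one of its segments. By Lemma \ref{lem:broken}, $d_Y(p_-,p_+)$ is at most $4\theta$ if $Y$ is a mark, and at most $68\theta$ if it is not. So $p$ is thin by \eqref{eq:thin}, and the broken path is admissible.
\end{proof}

The next lemma transfers the comparison of two words from $\overline G$ to $G$. Its proof is the bending argument of \cite{DHS21,CM22}, applied to broken paths.

\begin{lemma}\label{lem:lifting}
Let $w,w'\in\K$ and $a,b\in A\cup\{1\}$, and suppose that $aw'=wb$ in $\overline G$. Then for some $x,y\in G$ there are a lift of $w$ from $x$ to $y$ and a lift of $w'$ from $xa$ to $yb$.
\end{lemma}
\begin{proof}
Consider a lift $P$ of $w$ from some $x$ to some $y$, and a lift $P'$ of $w'$ starting at $xa$. Then $P'$ ends at $nyb$ with $n\in N$. Choose the pair so that $\chi(n)$ is least, and suppose that $n\neq1$. Lemma \ref{lem:shorten} gives $Y$ and $h\in N_Y$ with $\chi(hn)<\chi(n)$ and $d_Y(yb,nyb)>10K$. If $Y$ were a mark of neither lift, \eqref{eq:unmarked} and (P2) would bound this distance by $2K+10\theta$, which is impossible.

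If $Y$ is a mark of $P'$, translate by $h$ the part of $P'$ after its jump across $Y$. If instead $Y$ is a mark of $P$, translate by $h$ the part of $P$ before its jump across $Y$, and also all of $P'$. Translating one side of a jump by an element of $N_Y$ only changes the preimage $h_j$ chosen in \eqref{eq:lift}. So in either case we obtain another pair of lifts of the kind considered, with the same $y$ and with $hn$ in place of $n$. This contradicts the choice of the pair.
\end{proof}

\begin{proposition}\label{prop:inter}
There is $C$ such that any two $\K_0$-paths $\gamma,\gamma'$ in $\overline G$ with $\gamma'_-=\gamma_-a$ and $\gamma'_+=\gamma_+b$, where $a,b\in A\cup\{1\}$, are $C$-interchangeable.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lifting} the labels have lifts $P$ from $x$ to $y$ and $P'$ from $x'=xa$ to $y'=yb$. After a translation these project to $\gamma$ and $\gamma'$. Put
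\[
\Sc=\{Y\in\Y:\bar d_Y(x,y)\geq30\theta\}.
\]
By (P2), $\bar d_Y(x,y)$ and $\bar d_Y(x',y')$ differ by at most $2\theta$. All jumps of $P$ and $P'$ have size at least $40\theta$, so all their marks lie in $\Sc$. Moreover $d_Y(x,y)$ and $d_Y(x',y')$ are at least $28\theta$ for $Y\in\Sc$. By cutting we therefore obtain broken paths $\widehat P$ and $\widehat P'$, each of which has $\Sc$ as its set of marks.

The marks occur in the same order in both. Otherwise some $Y$ precedes $Z$ in $\widehat P$ and follows $Z$ in $\widehat P'$. Lemma \ref{lem:broken}(1) then gives $z,z'\in Z^+$ with $d_Y(z,y)\leq4\theta$ and $d_Y(z',x')\leq4\theta$. By (P2) and (P3) we get $d_Y(x,y)\leq10\theta$, a contradiction.

Let the marks be $Y_1,\ldots,Y_k$, with jumps $(u_j,v_j)$ in $\widehat P$ and $(u'_j,v'_j)$ in $\widehat P'$. By Lemma \ref{lem:broken}(1) and (P2),
\[
d(u_j,u_j')\leq5\theta,\qquad d(v_j,v'_j)\leq5\theta .
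\]
So corresponding segments of $\widehat P$ and $\widehat P'$ are $5\lambda\theta$-close. The part of $P$ from $u_j$ to $v_j$ is a jump or a subpath of a thin segment, so it is a crossing of $Y_j$. The same holds for $P'$, and the images of these two crossings are $(c+8\beta)$-close. Let $s_j$ and $t_j$ be the times at which these images begin in $\gamma$ and $\gamma'$. Between two consecutive times each path consists of at most one crossing and one segment. This proves (I1) with a uniform constant.

For (I2), fix $j$. Let $u^*$ be the last vertex of the head of $P$ at $Y_j$, and let $v^*$ be the first vertex of the tail of $P'$ at $Y_j$. Join the head to the tail by the jump $(u^*,v^*)$. By \eqref{eq:head}, Lemma \ref{lem:broken}(1) and (P2), the vertex $u^*$ is within $5\theta$ of $\pi_{Y_j}(x)$, and $v^*$ is within $6\theta$ of $\pi_{Y_j}(y)$. So the new jump has size at least $19\theta$. Conditions (B1) and (B2) hold by the definition of heads and tails, and subpaths of thin paths are thin. We have thus obtained an admissible broken path from $x$ to $y'$.

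Keep the labels of the old jumps, and choose a label for the new one. The resulting $\K$-path has three parts. The first follows $\gamma$ until a time in $[s_j-K,s_j]$. The second is the new bridge. It is $(c+8\beta)$-close to the $j$-th crossing in $\gamma'$, since $d(u^*,u'_j)\leq8\theta$ and $d(v^*,v'_j)\leq3\theta$. The third follows $\gamma'$, starting at most $K$ steps after the end of that crossing. Hence the path is uniformly close to the sequence in (I2). The same estimates apply to the head of $P'$ and the tail of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:regular} and \ref{lem:onto} and Propositions \ref{prop:weak} and \ref{prop:inter} are the hypotheses of Theorem \ref{thm:shortest} for $Q=\overline G$. So $\overline G$ is biautomatic. The groups $H_i/N_i$ embed by Lemma \ref{lem:shorten}.
\end{proof}

\subsection{Removing Weak Bridges}\label{sec:weak}

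It remains to prove Proposition \ref{prop:weak}. We replace a maximal run of short jumps by a single $\F$-path. The next lemma bounds the number of letters this can add.

\begin{lemma}\label{lem:straighten}
Let $(p_0,Y_1,\ldots,Y_n,p_n)$ be a broken path with $n\geq1$ whose jumps have length at most $64\theta$. Then every $\F$-path $q$ with the same ends satisfies
\[
|q|\leq|p_0|+\cdots+|p_n|+nK .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:broken}(1) and (B3) we have $d_{Y_1}(q_-,q_+)>2\theta$. So $q$ meets $Y_1^+$, and its first and last vertices there are within $3\theta$ of $u_1$ and $v_1$. These two vertices divide $q$ into three parts. Let $q'$ be an $\F$-path from $v_1$ to $q_+$. By Lemma \ref{lem:factors} the three parts have lengths at most $|p_0|+3\lambda\theta$, $70\lambda\theta$ and $|q'|+3\lambda\theta$. Thus $|q|\leq|p_0|+|q'|+K$. If $n=1$ take $q'=p_1$, and otherwise apply induction to $q'$.
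\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Let $P$ be a tight lift of $w$ from $x$ to $y$, and put
\[
\Sc=\{Y\in\Y:d_Y(x,y)>60\theta\}.
\]
Cut $P$ at the unmarked members of $\Sc$ to obtain $\widehat P$. The size of each jump of $\widehat P$ equals its length. For old jumps this is tightness, and for new ones it follows from thinness and \eqref{eq:small}. In particular, the jumps across members of $\Sc$ have size greater than $56\theta$.

Fix a weak bridge of $w$. Its mark is not in $\Sc$. Let $Z$ and $Z'$ be the nearest members of $\Sc$ before and after it in $\widehat P$. Let $v$ be the last vertex of the jump across $Z$, and let $u$ be the first vertex of the jump across $Z'$. If $Z$ does not exist we put $v=x$, and if $Z'$ does not exist we put $u=y$. In these cases the steps below which involve the missing coset are omitted.

The part $R$ of $\widehat P$ from $v$ to $u$ is a broken path with $n\geq1$ jumps. None of its marks is in $\Sc$. So $R$ is also a part of $P$, and its jumps have length at most $64\theta$. Let $q$ be an $\F$-path from $v$ to $u$. If $Y\notin\Sc$, then $d_Y(v,u)\leq68\theta$ by Lemma \ref{lem:broken}(3). If $Y\in\Sc$, then $v$ and $u$ are on the same side of the jump across $Y$, so $d_Y(v,u)\leq4\theta$. Hence $q$ is thin by \eqref{eq:thin}.

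We trim $q$ so that (B1) will hold. Let $v^\circ$ be its last vertex in $Z^+$. Let $u^\circ$ be its first vertex in $(Z')^+$ from $v^\circ$ onwards, and let $q^\circ$ be the subpath from $v^\circ$ to $u^\circ$. (If $Z$ or $Z'$ is missing, $v^\circ=v$ or $u^\circ=u$, respectively.) The vertex $v^\circ$ is within $\theta$ of $\pi_Z(u)$, which is within $2\theta$ of $v$. The vertex $u^\circ$ is within $\theta$ of $\pi_{Z'}(v^\circ)$. By (P3) this point is within $\theta$ of $\pi_{Z'}(v)$, which is within $2\theta$ of $u$. Thus
\[
d(v,v^\circ)\leq3\theta,\qquad d(u,u^\circ)\leq4\theta .
\]

Form a new broken path from the head of $P$ at $Z$, a jump across $Z$, the segment $q^\circ$, a jump across $Z'$, and the tail of $P$ at $Z'$. Conditions (B1) and (B2) hold by construction. By \eqref{eq:head} the two new jumps have size greater than $56\theta-7\theta>40\theta$. So the path is admissible and its new bridges are not weak. Let $w'\in\K$ be its label, where the head and the tail keep their old labels. It has the same value as $w$.

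We compare the lengths, first ignoring the letters $\square$. The part of $P$ from the end of the head to $v$ is a crossing of $Z$. By Lemma \ref{lem:crossing}, the bridge which replaces it is longer by at most $c$. The same holds at $Z'$. By Lemma \ref{lem:straighten}, replacing $R$ by $q^\circ$ adds at most $nK$ letters.

Now count the letters $\square$. The $n$ bridges of $R$ contained at least $(n+3)\beta$ of them, because one of these bridges is weak. The new bridges contain at most $2\beta$. Therefore
\[
|w'|-|w|\leq 2c+nK-(n+1)\beta<0,
\]
since $\beta=2c+K$.
\end{proof}

\end{document}
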